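\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\f}{\varphi}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Aut}{\mathop{\rm Aut}\nolimits}
\newcommand{\dist}{\mathop{\rm dist}\nolimits}

\numberwithin{equation}{section}

\newtheorem*{ta}{Theorem A}
\newtheorem*{tap}{Theorem A$'$}
\newtheorem*{ca}{Corollary A$_1$}
\newtheorem{lm}{Lemma}[section]

\theoremstyle{definition}
\newtheorem{de}{Definition}[section]
\newtheorem{ex}{Example}[section]

\begin{document}

\title[Holomorphic flows on l.c.K. manifolds]
{Holomorphic conformal flows on locally conformally K\"ahler manifolds:
an elementary proof of the Kamishima--Ornea theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kamishima and Ornea proved that a compact locally conformally K\"ahler
(l.c.K.) manifold with a holomorphic conformal flow is conformal to one
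with parallel Lee form. We give a one-page proof. It rests on a
computation in linear algebra and on the fact that a dilation cannot fix
two points. It uses no compact group of automorphisms, no averaging and
no contact geometry, and it is valid for non-compact manifolds with no
additional hypothesis on the flow.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(M,g,J)$ is a connected Hermitian manifold with
$\dim_\CC M=n\geq 2$ and fundamental form $\omega=g(\cdot,J\cdot)$. One
calls $g$ \emph{locally conformally K\"ahler} (l.c.K.) when
\[
d\omega=\theta\wedge\omega
\]
for a closed $1$-form $\theta$, the \emph{Lee form}. Its $g$-dual
$\theta^\sharp$ is the \emph{Lee field}. A conformal metric $e^ug$ is
again l.c.K., with Lee form $\theta+du$. Hence the conformal class of $g$
contains a K\"ahler metric exactly when $\theta$ is exact, and we call
$(M,g,J)$ \emph{non-K\"ahler} when it is not. We write
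$\Aut_{l.c.K.}(M)$ for the group of biholomorphisms of $M$ which are
conformal for $g$.

\begin{de}[cf. \cite{KO}]\label{flow}
A \emph{holomorphic l.c.K. flow} on $M$ is a nontrivial holomorphic
action of $\CC$ by elements of $\Aut_{l.c.K.}(M)$. Its \emph{generator}
is the real vector field $V$ induced by the subgroup $\RR\subset\CC$.
\end{de}

Thus $V$ is not identically zero, and each vector field $aV+bJV$ with
$a,b\in\RR$ is complete, holomorphic and conformal. The aim of this note
is to give a simple proof of the main theorem of \cite{KO}.

\begin{ta}[Kamishima--Ornea]
If a compact, non-K\"ahler l.c.K. manifold $(M,g,J)$ carries a
holomorphic l.c.K. flow, then $g$ is conformal to a metric whose Lee form
is parallel for its Levi-Civita connection.
\end{ta}

Metrics with nonzero parallel Lee form were introduced by Vaisman, who
showed that their Lee fields generate such flows (see \cite{Va},
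\cite{DO}). Together the two results give:

\begin{ca}
The conformal class of a compact, non-K\"ahler l.c.K. manifold contains a
metric with parallel Lee form if and only if $\Aut_{l.c.K.}(M)$ contains
a holomorphic l.c.K. flow.
\end{ca}

The proof in \cite{KO} begins by showing that $\Aut_{l.c.K.}(M)$ is
compact, using the theorem of Obata and Lelong-Ferrand (\cite{Ob},
\cite{Le}). From this it deduces that $V$ has no zeros, and it then builds
the metric from a pseudo-Hermitian hypersurface of the universal cover.

The shortest proof known to us is Istrati's \cite[Proposition 4.1]{Is}.
She assumes that $V$ and $JV$ are tangent to a compact torus in
$\Aut_{l.c.K.}(M)$ and passes to an invariant metric. For that metric
$\theta(V)$ and $\theta(JV)$ are constants, not both zero, so $V$ has no
zeros; she then treats $g/g(V,V)$ with Cartan's formula. To obtain
Theorem A in this way one must first produce the torus. This requires
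either the theorem of Obata and Lelong-Ferrand, or Gauduchon's theorem
\cite{Ga} together with the compactness of isometry groups. Ornea and
Verbitsky \cite[Theorem 7.31]{OV} give another proof, which exhibits the
K\"ahler cover locally as a cone and allows $M$ to be non-compact. Their
statement \emph{assumes} that the flow has no fixed points and that it
lifts to non-isometric homotheties.

In each of these arguments, then, the absence of zeros is either assumed
or drawn from a compact transformation group. We observe that it has an
elementary cause: a zero on $M$ would give two zeros on the universal
cover, and these would be two fixed points of a dilation. This leads to
the following statement, in which $M$ need not be compact.

\begin{tap}
Let $(M,g,J)$ be an l.c.K. manifold which is not simply connected, and
let $V$ be the generator of a holomorphic l.c.K. flow on $M$. Then $V$
has no zeros, and the metric
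\[
\hat g=\frac{g}{g(V,V)}
\]
has parallel Lee form.
\end{tap}

The proofs are in \S 2, and \S 3 contains examples. We use only standard
formulas for the Levi-Civita connection. The metric $\hat g$ is, up to a
constant factor, the one found in \cite{KO} and \cite{Is}, and the first
step of Lemma \ref{derivative} (conformal implies homothetic) is
classical and also appears in \cite{KO}. Applying the contraction
principle to homotheties is an old device (compare
\cite[Chapter VI, \S 3]{KN}). Our contribution is to use it in Lemma
\ref{zeros} in place of all the global input above, and to reduce the
rest to formula \eqref{DV}. The two other theorems of \cite{KO}, on Hopf
manifolds and on Lee-Cauchy-Riemann transformations, are separate results
and are not treated here.

\section{Holomorphic l.c.K. flows on the K\"ahler cover}

Let $p:\tilde M\to M$ be the universal covering. Tensors on $M$ and their
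lifts are denoted by the same letters. On $\tilde M$ we have
$\theta=d\tau$ for some function $\tau$, and $h=e^{-\tau}g$ is a K\"ahler
metric, since its fundamental form $\Omega=e^{-\tau}\omega$ is closed.
Let $D$ be the Levi-Civita connection of $h$. As $D$ is torsion-free and
$Dh=0$, $DJ=0$, every vector field $U$ on $\tilde M$ satisfies
\begin{equation}\label{lie}
\Ll_UJ=J\circ DU-DU\circ J,\qquad
\Ll_Uh=h\big((DU+(DU)^*)\,\cdot\,,\,\cdot\,\big).
\end{equation}
Here $DU$ is the endomorphism $X\mapsto D_XU$, and ${}^*$ denotes the
adjoint with respect to $h$.

Let $V$ be the generator of a holomorphic l.c.K. flow on $M$.

\subsection{The covariant derivative of the generator}

\begin{lm}\label{derivative}
There are real constants $a,b$ such that
\begin{equation}\label{DV}
DV=aI-bJ\quad\text{on }\tilde M.
\end{equation}
\end{lm}

\begin{proof}
Since $V$ and $JV$ are conformal, $\Ll_Vh=2ah$ and $\Ll_{JV}h=2bh$ for
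some functions $a,b$. Since $V$ is holomorphic, $\Ll_V\Omega=2a\Omega$.
This form is closed, so $da\wedge\Omega=0$, and $a$ is constant because
$n\geq2$. The same applies to $b$.

Put $A=DV$, so that $D(JV)=JA$. By \eqref{lie}, $A$ commutes with $J$,
hence so does $A^*$, and
\[
A+A^*=2aI,\qquad J(A-A^*)=JA+(JA)^*=2bI.
\]
The second equation says $A-A^*=-2bJ$. Add it to the first.
\end{proof}

Set $\xi=aV+bJV$, $k=a^2+b^2$ and $s=h(V,V)$. By \eqref{DV} we have
$D\xi=(aI+bJ)(aI-bJ)$ and $Xs=2h(aX-bJX,V)=2h(X,\xi)$. Therefore
\begin{equation}\label{xi}
D\xi=kI,\qquad ds=2h(\cdot,\xi),\qquad h(\xi,\xi)=ks.
\end{equation}

\subsection{Absence of zeros}

\begin{lm}\label{zeros}
If $M$ is not simply connected, then $V$ has no zeros.
\end{lm}

\begin{proof}
Suppose that $V$ vanishes at a point of $M$. The fibre of $p$ over this
point contains two distinct points $x,y$, and $V$ and $\xi$ vanish at
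both. If $k=0$, then $V$ is parallel by \eqref{DV} and so vanishes
identically, which is excluded. Thus $k>0$.

The field $\xi$ is complete, being the lift of a complete field on $M$;
let $\{\f_t\}_{t\in\RR}$ be its flow. By \eqref{lie} and \eqref{xi},
$\Ll_\xi h=2kh$, so $\f_1^*h=e^{2k}h$. As $\f_1$ fixes $x$ and $y$, the
Riemannian distance of the connected manifold $(\tilde M,h)$ satisfies
\[
\dist(x,y)=\dist(\f_1x,\f_1y)=e^{k}\dist(x,y).
\]
This is impossible, since $0<\dist(x,y)<\infty$.
\end{proof}

\subsection{The Lee field of the rescaled metric}

Consider any metric $g'=e^{\tau'}h$ on $\tilde M$. Its Lee form is
$\theta'=d\tau'$. Let $\nabla'$ be its Levi-Civita connection and $T$ its
Lee field. The formula for a conformal change of metric
\cite[Theorem 1.159]{Bes} reads
\[
D_XY=\nabla'_XY-\tfrac12\big(\theta'(X)Y+\theta'(Y)X-g'(X,Y)T\big).
\]
For $Y=T$ the first and last terms in the bracket cancel, leaving
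\begin{equation}\label{lee}
\nabla'T=DT+\tfrac12\,g'(T,T)\,I.
\end{equation}

\begin{proof}[Proof of Theorem A$'$]
By Lemma \ref{zeros}, $\hat g=g/g(V,V)$ is a metric on $M$. Its lift to
$\tilde M$ is $g'=h/s$. By \eqref{xi}, the Lee form of $g'$ is
\[
\theta'=-\frac{ds}{s}=-2g'(\cdot,\xi).
\]
Hence $T=-2\xi$, and \eqref{xi} gives $DT=-2kI$ and $g'(T,T)=4k$. By
\eqref{lee}, $\nabla'T=-2kI+2kI=0$. So the Lee form of $g'$, and
therefore that of $\hat g$, is parallel.
\end{proof}

\begin{proof}[Proof of Theorem A]
The closed form $\theta$ is not exact, so $M$ is not simply connected and
Theorem A$'$ applies.
\end{proof}

Note that the Lee form of $\hat g$ in Theorem A is nonzero, because it is
cohomologous to $\theta$. Thus $k>0$: the fact that the flow lifts to
non-isometric homotheties comes out at the end and is not needed
beforehand.

\begin{proof}[Proof of Corollary A$_1$]
One implication is Theorem A. For the other, which is Vaisman's, we may
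suppose that $g$ itself has parallel Lee form. Then
$c=-\frac12g(\theta^\sharp,\theta^\sharp)$ is a constant, and $c\neq 0$
because $\theta\neq0$. Formula \eqref{lee} with $g'=g$ yields
$D\theta^\sharp=cI$, and so $D(J\theta^\sharp)=cJ$. By \eqref{lie}, both
$\theta^\sharp$ and $J\theta^\sharp$ are holomorphic and conformal. As
$M$ is compact, they generate a holomorphic l.c.K. flow.
\end{proof}

\section{Examples}

\begin{ex}
Let $M$ be the quotient of $\CC^n-\{0\}$ by the cyclic group generated by
$z\mapsto\lambda z$, where $0<|\lambda|<1$. Let $h$ be the Euclidean
metric and let $g=u\,|z|^{-2}h$, where $u$ is any positive smooth
function on $M$. The maps $z\mapsto e^wz$, $w\in\CC$, form a holomorphic
l.c.K. flow whose generator is the radial field $V_z=z$. Here $DV=I$,
$k=1$ and $g(V,V)=u$. Theorem A$'$ removes the factor $u$ and returns the
standard metric $|z|^{-2}h$ of the Hopf manifold (cf. \cite{Va}).
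\end{ex}

\begin{ex}
On the flat space $\CC^n$ the same flow fixes the origin. So Lemma
\ref{zeros} fails for simply connected manifolds. Such a manifold is
globally conformal to the K\"ahler metric $h$, whose Lee form is zero and
in particular parallel.
\end{ex}

\end{document}
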